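\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}

\begin{document}

\title{No Drinfeld singular modulus is a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be any prime power. Angl\`es, Armana, Bosser and Pazuki proved that only finitely many $j$-invariants of CM Drinfeld $\BF_q[T]$-modules of rank 2 are algebraic units, and they bounded their discriminants. We give a short elementary proof of a stronger statement: there are no such units. It consists in comparing coefficients in the equation that defines an endomorphism. The same computation gives a lower bound for the norm of a singular modulus, and a new proof of their theorem on the hyperbolas $XY=\gamma$.
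\end{abstract}

\maketitle

{\flushleft
\textbf{Keywords:} Drinfeld modules, singular moduli, units, Andr\'e-Oort.\\
\textbf{Mathematics Subject Classification:} 11G09, 11G15.}

\section{Introduction}

Andr\'e \cite{Andre} determined the plane curves that contain infinitely many pairs of $j$-invariants of CM elliptic curves. Effective proofs were found by K\"uhne \cite{Kuhne} and by Bilu, Masser and Zannier \cite{BMZ}, who also showed that the hyperbola $XY=1$ contains no such pair. This led Masser to ask whether these invariants can be units. Habegger \cite{Hab15} proved that only finitely many can, and Bilu, Habegger and K\"uhne \cite{BHK} proved that none can. Li \cite{Li21} gave another proof and a generalisation.

The same questions make sense for Drinfeld modules of rank 2 over $A=\BF_q[T]$, where Andr\'e's theorem was established by Breuer \cite{Bre05}. From now on, a \emph{singular modulus} is the $j$-invariant of such a module, in generic characteristic, whose endomorphism ring is larger than $A$. An \emph{algebraic unit} is a non zero element $x$ such that $x$ and $1/x$ are integral over $A$.

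The main theorem of Angl\`es, Armana, Bosser and Pazuki \cite[Theorem 1.2]{AABP} says that, for each $q$, only finitely many singular moduli are algebraic units, and that the discriminant $D$ of any of them satisfies
$$\log_q\max\{1,\log_q\sqrt{|D|}\}\le \frac{2400(q+1)}{\ln 2}.$$
Ran \cite{ZR} obtained the finiteness independently for odd $q>5$. Both proofs compare upper and lower bounds for the height, as in the elliptic case. In \cite{AABP} this takes Brown's analytic formulas, a count of CM points near the elliptic points, class number estimates, Wei's formula for the Taguchi height and Ihara's bound for Euler-Kronecker constants. Units are ruled out when $\infty$ ramifies in the CM field \cite[Proposition 4.1]{AABP}, and when this field is $\BF_{q^2}(T)$ \cite[Proposition 2.5]{BPP}. In general, their existence is left open in \cite{AABP} and in the recent work of Baker, Pazuki and P\'erez-Pi\~na \cite{BPP}. Our main result settles this question.

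\begin{theorem}\label{mainth}
For every prime power $q\ge 2$, no singular modulus is an algebraic unit.
\end{theorem}

This contains both assertions of \cite[Theorem 1.2]{AABP}, and gives the uniformity in $q$ asked for there. Together with \cite[Propositions 2.4 and 2.5]{BPP}, it also shows that no singular modulus is an $S$-unit, when $S$ is the set of primes of even degree.

The method has a quantitative form, which bounds the norm of a singular modulus from below in terms of its height (Proposition \ref{norm}). From it we recover the other theorem of \cite{AABP}, in a slightly more general form.

\begin{theorem}\label{hyperbolas}
Let $j_1$ and $j_2$ be non zero singular moduli. Then some conjugate of $j_1j_2$ over $\BF_q(T)$ has absolute value at least $|T|^{q^2-1}$ at infinity. In particular, $j_1j_2$ is not a polynomial $\gamma\in\overline{\BF}_q[T]$ with $\deg\gamma\le q^2-2$.
\end{theorem}

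The second assertion is \cite[Theorem 1.1]{AABP}.

Here is the idea of the proof of Theorem \ref{mainth}. Take an endomorphism outside $A$, of least degree $N$ in $\tau$. If $N$ is odd, all the conjugates of $j$ are large at infinity, so $j$ is not a unit. If $N$ is even, the two leading coefficients of the endomorphism provide an element $y$ such that $y^{q^2}-y$ is a non zero constant times $j^{q/(q+1)}$. If $j$ were a unit, then $y$ and $y-1$ would be units. An induction on the remaining coefficients shows that no conjugate of $y$ has absolute value $1$. All the conjugates of the unit $(y-1)^2/y$ would then have absolute value greater than $1$, which is absurd. The argument is the same for all characteristics and all orders, inseparable CM included, and it uses no theorem on complex multiplication.

Comparing coefficients in a commutation relation is a classical way to compute CM Drinfeld modules: see Dummit and Hayes \cite{DH}, whose work inspired the algorithm of \cite{BPP}. Solving such a relation from the top degree down, by Artin-Schreier equations, is also how the $\infty$-adic representation of Drinfeld and J.-K.~Yu is constructed, see \cite[Section 2]{Zyw}. The lower bounds for $|j|$ met along the way are known consequences of the formulas of Brown \cite{Brown} and of Hsia and Yu \cite{HsYu98}, and we conclude for odd $N$ as in \cite[Proposition 4.1]{AABP}. The new ingredient is the estimate for $y$, together with its use through the pair of units $y$, $y-1$.

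\section{Preliminaries and basic properties}

We fix the notation, and we write down the equations on which both theorems rest.

Put $k=\BF_q(T)$. Let $\BC_\infty$ be the completed algebraic closure of $\BF_q((1/T))$, with $|T|=q$ and $\deg x=\log_q|x|$. Let $\kb$ be the algebraic closure of $k$ in $\BC_\infty$, and let $G=\Aut(\kb/k)$. For $\sigma\in G$ we set $|x|_\sigma=|\sigma(x)|$. This is an ultrametric absolute value on $\kb$, and $|T|_\sigma=q$.

\subsection{Units and absolute values}

We record two elementary facts.

\begin{lem}\label{product}
If $x\in\kb$ satisfies $|x|_\sigma>1$ for all $\sigma\in G$, then $x$ is not an algebraic unit.
\end{lem}

\begin{proof}
Every root of the minimal polynomial of $x$ over $k$ has the form $\sigma(x)$, so its constant term has absolute value greater than $1$. For a unit, this term lies in $A^\times=\BF_q^\times$.
\end{proof}

Next, the ultrametric inequality gives, for $x\in\kb$ and $\sigma\in G$:
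\begin{equation}\label{AS}
\max\{1,|x-x^{1/q^2}|_\sigma\}=\max\{1,|x|_\sigma\}.
\end{equation}

\subsection{Drinfeld modules and complex multiplication}\label{CM}

A general reference for the definitions is \cite{Pap}. In the twisted polynomial ring $\BC_\infty\{\tau\}$ we have $\tau x=x^q\tau$, hence $x\tau^i=\tau^ix^{1/q^i}$. A Drinfeld module of rank 2 is an $\BF_q$-algebra homomorphism $\Phi:A\to\BC_\infty\{\tau\}$ with $\Phi_T=T+g\tau+\Delta\tau^2$ and $\Delta\ne0$. Its isomorphism class is determined by $j(\Phi)=g^{q+1}/\Delta$. Its endomorphisms are the elements of $\BC_\infty\{\tau\}$ commuting with $\Phi_T$, and $\Phi$ is CM if one of them lies outside $\Phi(A)$. Endomorphisms correspond to multipliers of the period lattice, so this agrees with the definition in \cite{AABP}.

Let $j\in\kb$ be a singular modulus. Choose $s\in\kb$ with $s^{q(q+1)}=j$. The module given by
$$\Phi_T=T+\tau s+\tau^2=T+s^q\tau+\tau^2$$
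has invariant $j$, so it is CM. Among its endomorphisms outside $\Phi(A)$, choose one of least degree $N$ in $\tau$, and write it with coefficients on the right:
$$u=\sum_{i=0}^N\tau^ib_i,\qquad e:=b_N\neq0.$$
Set $b_i=0$ for $i<0$ and for $i>N$. For $i\ge0$, we abbreviate $T_i=T^{1/q^i}$ and $s_i=s^{1/q^i}$.

For $i\geq 1$, the right coefficients of $\tau^i$ in $\Phi_Tu$ and in $u\Phi_T$ are respectively
$$T_ib_i+s_{i-1}b_{i-1}+b_{i-2}\qquad\text{and}\qquad Tb_i+sb_{i-1}^{1/q}+b_{i-2}^{1/q^2}.$$
They are equal, so that
\begin{equation}\tag{$E_i$}
b_{i-2}-b_{i-2}^{1/q^2}=Tb_i-T_ib_i-s_{i-1}b_{i-1}+sb_{i-1}^{1/q}\qquad(i\ge1).
\end{equation}
By descending induction, all the $b_i$ lie in $\kb$. Equation $(E_{N+2})$ says that $e\in\BF_{q^2}^\times$, and $(E_{N+1})$ then reads
\begin{equation}\label{second}
b_{N-1}-b_{N-1}^{1/q^2}=e^qs-es_N.
\end{equation}
For each integer $m$ with $0\le m\le N/2$, we define
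$$y_m=b_{N-1}-e\sum_{\ell=1}^m s_{N-2\ell}.$$
When $N$ is even, we put $y=y_{N/2}$.

\begin{lem}\label{lemy}
Suppose that $N$ is even. Then $e^q-e\in\BF_{q^2}^\times$, and
\begin{equation}\label{eqy}
y-y^{1/q^2}=(e^q-e)\,s.
\end{equation}
\end{lem}

\begin{proof}
If $e$ were in $\BF_q$, then $u-e\Phi_T^{N/2}$ would be an endomorphism outside $\Phi(A)$ of degree less than $N$. Hence $e^q\neq e$. By \eqref{second} and a telescoping sum,
\[
y-y^{1/q^2}=(e^qs-es_N)-e(s-s_N)=(e^q-e)s.\qedhere
\]
\end{proof}

\section{Singular units}

In this section we prove Theorem \ref{mainth}. We keep the notation of Section \ref{CM}.

\subsection{An estimate at infinity}

Unless $j$ is large, the equations $(E_i)$ show that $b_{i-2}$ is roughly $Tb_i-s_{i-1}b_{i-1}$. We follow this recursion down to $b_{-1}$, which has to vanish. For Theorem \ref{mainth} the case $|j|_\sigma\le1$ of the next proposition suffices, and then $R=1$ throughout the proof. The wider range is used for Theorem \ref{hyperbolas}.

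\begin{prop}\label{key}
Let $\sigma\in G$ be such that $|j|_\sigma<q^{q^2}$.
\begin{enumerate}
\item If $N$ is even, then $|y|_\sigma<1$.
\item If $N$ is odd, then $|j|_\sigma\ge q^{q(q+1)/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $\sigma$, and we write $o(B)$ for any element of absolute value strictly less than $B$. Put $R=\max\{1,|s|\}$. The hypothesis means that $R^{1+1/q}<q$. By \eqref{AS} and \eqref{second} we have $|b_{N-1}|\le R$, hence $|y_m|\le R$ for all $m$. We also note a consequence of \eqref{AS}:
\begin{equation}\label{solve}
\text{if } x-x^{1/q^2}=w,\quad |w|\le B\quad\text{and}\quad B>1,\quad\text{then } x=w+o(B).
\end{equation}
Indeed $|x|\le B$, so $|x-w|=|x|^{1/q^2}<B$.

We claim that for $0\le m\le N/2$,
\begin{equation}\label{claim}
b_{N-2m}=eT^m+o(q^m),\qquad b_{N-2m-1}=y_mT^m+o(Rq^m).
\end{equation}
This is clear for $m=0$. Suppose that it holds for some $m$ such that $i=N-2m\ge2$. In particular $|b_i|=q^m$ and $|b_{i-1}|\le Rq^m$. On the right-hand side of $(E_i)$ we have $|Tb_i|=q^{m+1}$, while
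$$|T_ib_i|\le q^{m+1/q^2},\qquad |s_{i-1}b_{i-1}|\le R^{1+1/q}q^m,\qquad |sb_{i-1}^{1/q}|\le R^{1+1/q}q^{m/q}.$$
These three bounds are less than $q^{m+1}$, so \eqref{solve} gives
$$b_{i-2}=Tb_i+o(q^{m+1})=eT^{m+1}+o(q^{m+1}).$$
On the right-hand side of $(E_{i-1})$, the terms $Tb_{i-1}$ and $s_{i-2}b_{i-2}$ have absolute value at most $Rq^{m+1}$, while
$$|T_{i-1}b_{i-1}|\le Rq^{m+1/q},\qquad |sb_{i-2}^{1/q}|\le Rq^{(m+1)/q}.$$
These two bounds are less than $Rq^{m+1}$, so \eqref{solve} gives
$$b_{i-3}=Tb_{i-1}-s_{i-2}b_{i-2}+o(Rq^{m+1})=(y_m-es_{i-2})T^{m+1}+o(Rq^{m+1}).$$
Since $y_m-es_{i-2}=y_{m+1}$, the claim follows by induction.

(1) Take $m=N/2$ in \eqref{claim}. As $b_{-1}=0$, we obtain $|y|<R$. But $\max\{1,|y|\}=R$ by \eqref{AS} and Lemma \ref{lemy}. Hence $R=1$ and $|y|<1$.

(2) Take $m=(N-1)/2$ in \eqref{claim}. We obtain $|b_1|=q^m$ and $|b_0|\le Rq^m$. Equation $(E_1)$ reads $(T-T_1)b_1=s(b_0-b_0^{1/q})$, so $q^{m+1}\le R^2q^m$. Hence $|s|=R\ge q^{1/2}$, and $|j|\ge q^{q(q+1)/2}$.
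\end{proof}

\begin{cor}\label{gap}
Let $\sigma\in G$.
\begin{enumerate}
\item If $N$ is even, then $|y|_\sigma\ne1$, and either $|j|_\sigma<1$ or $|j|_\sigma\ge q^{q^2}$.
\item If $N$ is odd, then $|j|_\sigma\ge q^{q(q+1)/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N$ be even. If $|j|_\sigma<q^{q^2}$, then $|y|_\sigma<1$, and $|j|_\sigma<1$ by \eqref{eqy}. Otherwise $|s|_\sigma>1$, and $|y|_\sigma>1$ by \eqref{eqy}. Part (2) follows from Proposition \ref{key} (2), because $q^2\ge q(q+1)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Suppose that the singular modulus $j$ is an algebraic unit. Then so is $s$. By Lemma \ref{product} and Corollary \ref{gap} (2), the integer $N$ is even. Raising \eqref{eqy} to the power $q^2$, we get
\begin{equation}\label{integral}
y^{q^2}-y=(e^q-e)\,s^{q^2}.
\end{equation}
Thus $y$ is integral over $A$. The right-hand side is a unit, and $y(y-1)$ divides the left-hand side in $\BF_q[y]$. So $y$ and $y-1$ are units, and so is $(y-1)^2/y$. For every $\sigma\in G$ we have $|y|_\sigma\neq1$ by Corollary \ref{gap} (1), whence
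$$\left|\frac{(y-1)^2}{y}\right|_\sigma=\max\{|y|_\sigma,|y|_\sigma^{-1}\}>1.$$
This contradicts Lemma \ref{product}.\qed

\section{Effective Andr\'e-Oort cases}

We now turn to Theorem \ref{hyperbolas}. Here we use one classical fact which was not needed above: \emph{every singular modulus is integral over $A$}. See \cite[Section 4]{Gek83} and \cite[Theorem 3]{Sch97}, or \cite[Theorem 7.5.17]{Pap}.

\subsection{Lower bound for the norm}

Let $x\ne0$ be integral over $A$. Let $L\subset\kb$ be a finite normal extension of $k$ containing $x$, and put $\Gamma=\Aut(L/k)$. Every element of $\Gamma$ extends to an element of $G$. We define
$$\mu(x)=\frac1{\#\Gamma}\sum_{\sigma\in\Gamma}\deg\sigma(x),\qquad h(x)=\frac1{\#\Gamma}\sum_{\sigma\in\Gamma}\max\{0,\deg\sigma(x)\}.$$
These are averages over the conjugates of $x$, so they do not depend on $L$. The second one is the Weil height of $x$. All the roots of the minimal polynomial of $x$ have the same multiplicity, hence
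$$\mu(x)=\frac{\deg \mathrm{N}_{k(x)/k}(x)}{[k(x):k]}\ge0,$$
and $\mu(x)=0$ if and only if $x$ is a unit.

\begin{prop}\label{norm}
Every non zero singular modulus $j$ satisfies
$$\mu(j)\ge(1-q^{-2})\,h(j)>0.$$
\end{prop}

\begin{proof}
We have $h(j)\ge\mu(j)>0$ by Theorem \ref{mainth}. If $N$ is odd, then $\mu(j)=h(j)$ by Corollary \ref{gap} (2). If $N$ is even, then $y$ is integral and non zero by \eqref{integral}. Since $|y|_\sigma\ne1$, equation \eqref{eqy} gives $|s|_\sigma=\max\{|y|_\sigma,|y|_\sigma^{1/q^2}\}$, so that
$$\deg\sigma(s)=q^{-2}\deg\sigma(y)+(1-q^{-2})\max\{0,\deg\sigma(s)\}.$$
We average over $\sigma$ and use $\mu(y)\ge0$ to get $\mu(s)\ge(1-q^{-2})h(s)$. It remains to multiply by $q(q+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{hyperbolas}}

Choose $L$ as above containing $j_1$ and $j_2$. For $\sigma\in\Gamma$ and $i=1,2$, put $d_i(\sigma)=\deg\sigma(j_i)$. Suppose that
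\begin{equation}\label{small}
d_1(\sigma)+d_2(\sigma)<q^2-1\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
Since $h(j_2)>0$, there is some $\sigma$ with $d_2(\sigma)>0$. For this $\sigma$ we have $d_2(\sigma)\ge q(q+1)/2$ by Corollary \ref{gap}, hence $d_1(\sigma)<q(q+1)/2$ by \eqref{small}. By Corollary \ref{gap} (2), the integer $N$ attached to $j_1$ is even.

Now let $\sigma$ be any element of $\Gamma$ with $d_1(\sigma)>0$. There is at least one, as $h(j_1)>0$. Corollary \ref{gap} (1) gives $d_1(\sigma)\ge q^2$, so \eqref{small} yields
$$-d_2(\sigma)>d_1(\sigma)-(q^2-1)\ge q^{-2}d_1(\sigma).$$
Summing over these $\sigma$ and applying Proposition \ref{norm}, we find
$$q^{-2}h(j_1)<\frac1{\#\Gamma}\sum_{\sigma\in\Gamma}\max\{0,-d_2(\sigma)\}=h(j_2)-\mu(j_2)\le q^{-2}h(j_2).$$
Thus $h(j_1)<h(j_2)$. By symmetry $h(j_2)<h(j_1)$, a contradiction. This proves the first assertion. The second follows, because the conjugates of a polynomial $\gamma\in\overline{\BF}_q[T]$ all have the same degree as $\gamma$.\qed

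\begin{rem}
Equality can occur in Proposition \ref{norm} and in Theorem \ref{hyperbolas}. For $q=3$, an example of Hayes, recalled in \cite[Remark 3.2]{AABP}, gives the singular modulus $j=(T-T^2)^2\eta^5$, where $\eta=1+T+\sqrt{T^2-T}$ has norm $1$. The two conjugates of $j$ have degrees $9$ and $-1$. Their product has degree $8=q^2-1$, and $\mu(j)=4=(1-3^{-2})\,h(j)$.
\end{rem}

\end{document}
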